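# The missing arrow in the fundamental diagram of degenerating mixed Hodge structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Nakayama and Usui mapped nilpotent orbits continuously to valuative Borel–Serre orbits for degenerations that are mild or of rank one. They asked whether their map always exists. We prove that it exists if and only if an explicit function of the monodromy satisfies a Harnack inequality on each cone. We determine the sets of weights for which this is automatic. In general the answer is no, even after subdividing the fan. The main tool is a two-sided estimate for Deligne's invariant $\delta$ in an arbitrary admissible degeneration in several variables.

## 1. Introduction

Let $D$ be a classifying space of mixed Hodge structures with weight filtration $W$ and polarized graded quotients, and let $\Sigma$ be a weak fan. The fundamental diagram of Kato–Nakayama–Usui [IV] contains the maps
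$$D^\sharp_{\Sigma,[\mathrm{val}]}\xrightarrow{\ \psi\ }D_{\mathrm{SL}(2),\mathrm{val}}\longleftarrow D^\star_{\mathrm{SL}(2),\mathrm{val}}\xrightarrow{\ \eta^\star\ }D_{\mathrm{BS},\mathrm{val}} .$$
To pass from nilpotent orbits to Borel–Serre orbits, one must lift $\psi$ to $D^\star_{\mathrm{val}}:=D^\star_{\mathrm{SL}(2),\mathrm{val}}$.

### Previous results

The lift is constructed in [IV] in three situations:

* over *mild* cones, in which every element is compatible with some splitting of $W$ (Theorem 5.1.10, obtained with Bloch);
* at points where the dominant monodromy logarithm is compatible with no splitting (6.2.1);
* consequently, over cones of rank at most one (Theorem 6.2.2).

Whether the lift always exists is left open in [IV, Remark 6.2.15]. The sequel [V] extends the diagram to linear algebraic groups without adding this arrow. I know of no later answer.

The obstacle is the growth of $\delta$. The mixed $\mathrm{SL}(2)$-orbit theorem [KNU] bounds this growth from above. That bound gives the exact order in the asymptotically non-split case (see [HP]), but not in general. In the mild case $\delta$ is bounded [IV, 5.1.2]. Finer, additive asymptotics are known for biextensions [P], [BP2], [BHJ]. In one variable they were announced in many cases by Bloch and Kato [Kat, §5].

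### New results

We use Kato's local heights [Kat]. For $x\in D$, let $\delta_{w,k}\colon\mathrm{gr}^W_w\to\mathrm{gr}^W_{w-k}$ be the components of $\delta(x)$. Using Hodge norms, put
$$\mathrm{ht}(x)=\sum_{w}\sum_{k\ge2}\|\delta_{w,k}\|^{2/k}.$$

Let $\sigma$ be a cone carrying a nilpotent orbit, with relative interior $\sigma^\circ$ and relative monodromy filtration $M$. Let $N\in\sigma^\circ$. Choose a grading $Y_M$ of $M$ that preserves $W$ and satisfies $[Y_M,N]=-2N$. By Deligne [Sw], there is a unique splitting of $W$ compatible with $Y_M$ for which the weight decomposition $N=\sum_{k\ge0}N_{-k}$ satisfies
$$(\operatorname{ad}N_0)^{k-1}N_{-k}=0\qquad(k\ge1).$$
Let $N_{w,k}\colon \mathrm{gr}^W_w\to\mathrm{gr}^W_{w-k}$ be the components of $N_{-k}$. Using the pairings induced by the polarizations, put
$$\mu(N)=\sum_w\sum_{k\ge2}\bigl|\langle(\operatorname{ad}N_0)^{k-2}N_{w,k},\,N_{w,k}\rangle\bigr|^{1/k}.$$
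This is independent of $Y_M$ [Kat, §§1–2] and does not involve the Hodge filtration. It is a semialgebraic function on $\sigma^\circ$, homogeneous of degree one.

Write $N\le N'$ if $N'-N\in\sigma$.

**Definition.** The cone $\sigma$ is a *Harnack cone* if there is $C$ such that
$$\mu(N')\le C\mu(N)\qquad\text{whenever }N\in\sigma^\circ\text{ and }N\le N'\le 2N.$$

By subdividing the segment from $N$ to $N'$, one may replace $2$ by any number greater than $1$.

**Theorem A.** *The following are equivalent.*

1. *The identity of $D$ extends to a continuous map $D^\sharp_{\Sigma,[\mathrm{val}]}\to D^\star_{\mathrm{SL}(2),\mathrm{val}}$.*
2. *The identity of $D$ extends to a continuous map $D^\sharp_{\Sigma,[\mathrm{val}]}\to D_{\mathrm{BS},\mathrm{val}}$.*
3. *Every cone of $\Sigma$ that carries a nilpotent orbit is a Harnack cone.*

*For arbitrary $\Sigma$, both extensions exist on the part of $D^\sharp_{\Sigma,[\mathrm{val}]}$ lying over Harnack cones.*

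Mild cones have $\mu=0$ [IV, 5.4.2], and cones of rank at most one are Harnack by homogeneity. So Theorem A contains both cases. It concerns continuity, as the question does, and makes no claim about log structures.

**Theorem B.** *Let $\mathcal W$ be a finite set of integers. The conditions of Theorem A hold for every $D$ with set of weights $\mathcal W$ and every $\Sigma$ if and only if*

* *$\mathcal W\subset\{w-1,w\}$ for some $w$, or*
* *any two distinct elements of $\mathcal W$ differ by at least $3$.*

*They also hold for every $\Sigma$ if the Hodge numbers satisfy*
$$h^{p,q}h^{p-1,q}=h^{p,q}h^{p-1,q-1}=0\quad\text{for all }p,q.\tag{H}$$
*On the other hand, there is a two-dimensional cone, with $\operatorname{rank}H_0=4$, for which they fail after every rational subdivision.*

In particular, the arrow exists without any mildness assumption for the domains attached to regulators of $K_n$ with $n\ge2$, whose weights are $0$ and $-n-1$. It also exists for the domains of the example [IV, 6.2.12] that precedes the question.

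Both theorems rest on the following result, which has no hypothesis on the cone. The *standard form* of a convergent net is recalled in (Q4) below. In it, $N_\lambda\to\infty$ in $\sigma$ and $F_\lambda\to F$.

**Theorem C.** *Let $p=(\sigma,Z)\in D^\sharp_\Sigma$ and $F\in Z$. Let $x_\lambda=e^{iN_\lambda}F_\lambda$ be a net in $D$ converging to $p$, in standard form.*

1. *Eventually $1+\mathrm{ht}(x_\lambda)\asymp1+\mu(N_\lambda)$, with constants depending only on $(\sigma,F)$.*
2. *The net $x_\lambda$ converges in $D^\star_{\mathrm{val}}$ if and only if $e^{iN_\lambda}F$ does, and then the limits agree. The same holds in $D_{\mathrm{BS},\mathrm{val}}$.*

*Likewise, consider an admissible graded-polarized integral variation on $(\Delta^*)^n\times\Delta^m$ with unipotent monodromies $e^{N_j}$, and put $y_j=-\frac1{2\pi}\log|q_j|$. Then near the origin*
$$1+\mathrm{ht}\asymp1+\mu(y_1N_1+\dots+y_nN_n).$$

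## 2. Notation and quoted results

We take $V=H_{0,\mathbb R}$, $G$, $\mathfrak g$ and $\check D$ from [IV, 1.1]. A bar denotes passage to $\mathrm{gr}^W$.

Fix a real splitting to identify $V$ with $\mathrm{gr}^W$, and let $Y$ be the weight grading. Then $\mathrm{spl}(W)=G_{\mathbb R,u}$ and $\bar D:=D(\mathrm{gr}^W)\subset D$. The group $\bar G=G_{\mathbb R}(\mathrm{gr}^W)$ acts transitively on $\bar D$ with compact stabilizers. Fix an invariant Riemannian distance $d$ on $\bar D$ and a point $\mathbf r\in\bar D$. Write $\|\cdot\|_{\bar x}$ for the Hodge norm and $|\cdot|=\|\cdot\|_{\mathbf r}$. For $A=\sum A_{-k}$ put $r\circ A=\operatorname{Ad}(r^Y)A=\sum r^{-k}A_{-k}$.

Each $x\in D$ is written $x=s_xe^{-\zeta}e^{i\delta}\bar x$. Here $s_x$ is the canonical splitting, and $\zeta$ is a universal Lie polynomial in the Hodge components of $\delta=\delta(x)$. The map $x\mapsto(\bar x,s_x,\delta(x))$ is a closed real analytic embedding [IV, 1.2]. For $g\in G_{\mathbb R}\cdot r^Y$ with $r>0$, functoriality gives
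$$s_{gx}=gs_x\bar g^{-1},\qquad\delta(gx)=\operatorname{Ad}(\bar g)\delta(x).\tag{1}$$

Fix $p=(\sigma,Z)$ and $F\in Z$, and put $x(N)=e^{iN}F$. Let $\ell_i$ be finitely many nonzero generators of the dual monoid of $\sigma$, viewed as linear forms on the span $\sigma_{\mathbb R}$. We write $N\to\infty$ if all $\ell_i(N)\to\infty$. We call $N$ *deep* if all $\ell_i(N)$ are sufficiently large. Constants may depend on $(\sigma,F)$ but not on $N$.

We use the following known results.

**(Q1) The limit structure** ([Kas]; [CKS, 2.20, 3.12]). The pair $(M,F)$ is a mixed Hodge structure. It induces one on $\mathfrak g$, with $\sigma\subset\mathfrak g^{-1,-1}$. One has $F=e^{i\delta_M}\hat F$, where $(M,\hat F)$ is $\mathbb R$-split and $\delta_M\in M_{-2}\mathfrak g_{\mathbb R}$ commutes with $\sigma$.

For $N\in\sigma^\circ$, the point $\hat x(N)=e^{iN}\hat F$ lies in $D$, and $(N,\hat F)$ induces an $\mathrm{SL}(2)$-orbit on $\mathrm{gr}^W$. We take $Y_M$ to be the grading of $(M,\hat F)$. Then $\bar Y_M=Y+H$, where $H$ is the neutral element of this orbit. It is self-adjoint for the Hodge metric of $\hat x(N)$.

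**(Q2) Deligne's lemma** ([BP1, §2 and Appendix]). The canonical splitting of $\hat x(N)$ is Deligne's splitting for $(N,Y_M)$, and it is compatible with $\hat F$.

Thus $N_{w,k}$ is real, primitive and of type $(-1,-1)$. If nonzero, it generates a Tate twist of the $(k-2)$-th symmetric power of the standard orbit. The polarization of that orbit is unique up to a scalar. Hence, with Hodge norms taken at $\hat x(N)$,
$$\mu(N)\asymp\sum_{k\ge2}\|N_{-k}\|^{2/k}.\tag{2}$$

**(Q3) The pure $\mathrm{SL}(2)$-orbit theorem** ([CKS, 4.20]). Suppose $(T_1,\dots,T_n,F')$ generates a nilpotent orbit on each $\mathrm{gr}^W_w$. Then there are commuting $\mathfrak{sl}_2$-pairs $(\hat T_j,H_j)$ in $\operatorname{Lie}\bar G$, with $[H_j,\hat T_j]=-2\hat T_j$, having the following property. Put $a=\prod y_j^{H_j/2}$ and $y_{n+1}=1$. As all $y_j/y_{j+1}\to\infty$,
$$\operatorname{Ad}(a)\sum y_jT_j\to\sum\hat T_j,\qquad\text{and}\qquad a\,e^{i\sum y_jT_j}F'\ \text{ converges in }\bar D .$$

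**(Q4) The topology of $D^\sharp_\Sigma$** ([III, §2]; [IV, 4.4.3, 4.4.5]). Let $q^{\ell_i}$ be the monomials on $\mathrm{toric}_\sigma$. Let $q(N)$ be the point where $q^{\ell_i}=e^{-2\pi\ell_i(N)}$.

The set $E_\sigma\subset\mathrm{toric}_\sigma\times\check D$ has the *strong topology*. This is the finest topology for which every holomorphic map from an analytic space with image in $E_\sigma$ is continuous. If $(q,F')\in E_\sigma$, $T\in\sigma$, and $q^{\ell_i}=0$ whenever $\ell_i(T)>0$, then $T$ satisfies Griffiths transversality for $F'$.

The part of $E_\sigma$ where all $q^{\ell_i}\ge0$ is a $\sigma_{\mathbb R}$-torsor over a neighbourhood of $p$. Hence any net in $D$ converging to $p$ can eventually be written
$$x_\lambda=e^{iN_\lambda}F_\lambda,\qquad (q(N_\lambda),F_\lambda)\to(0,F)\ \text{ in }E_\sigma .$$
This is the *standard form*. A net $x(N_\lambda)$ with $N_\lambda\to\infty$ is in standard form.

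**(Q5) The topology of $D^\sharp_{\Sigma,[\mathrm{val}]}$** ([IV, §§4.2–4.4]). This space is proper over $D^\sharp_\Sigma$ and contains $D$ as a dense subset. A net in standard form converges in it if and only if every Laurent monomial in the $\ell_i(N_\lambda)$ converges in $[0,\infty]$. The limit point $\xi$ and these limits determine each other. We then write $N_\lambda\to\xi$.

This unwinds the definitions. The space of ratios records the limits of the $\ell_i/\ell_j$. Near one of its points over $p$, choose representatives $l_1\gg\dots\gg l_n$ of the orders of magnitude of the $\ell_i$. The log structure is then generated by the $(l_{j+1}/l_j)^{1/2}$, where $l_{n+1}=1$ [IV, 4.3.3]. Finally, monomials in generators of a log structure extend to continuous $[0,\infty]$-valued functions on its valuative space, and they separate the points of each fibre [IV, 3.1.5].

**(Q6) The space $D^\star_{\mathrm{val}}$** ([IV, 2.3.16, 3.1.10, 3.4.4, 4.5.2, 6.1.2]). Put $\mathfrak E=D_{\mathrm{SL}(2)}(\mathrm{gr}^W)^\sim$ and $B=\mathfrak E\times\mathrm{spl}(W)$. The map $x\mapsto(\bar x,s_x)$ extends to a proper map $\pi\colon D^\star_{\mathrm{val}}\to B$. It also extends to a continuous map $D^\sharp_{\Sigma,[\mathrm{val}]}\to B$. The map $\eta^\star$ is a continuous injection of Hausdorff spaces.

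By (Q5) and (Q6), $s_{\hat x(N)}$ is bounded for deep $N$.

## 3. A rescaled Hodge norm

We use a variant of the twisted metrics of [KNU, §12] and [HP]. Put
$$R(x)=\max\Bigl(1,\ \max_k\|\delta_{-k}(x)\|_{\bar x}^{1/k}\Bigr),$$
so that $R^2\asymp1+\mathrm{ht}$. Choose $a\in\bar G$ with $a\mathbf r=\bar x$, and put
$$g_{x,r}=s_x\,a\,r^{-Y},\qquad g_x=g_{x,R(x)}.$$
By (1), $g_x^{-1}x$ lies in the fixed compact set
$$K=\{z\in D:\ \bar z=\mathbf r,\ s_z=1,\ |\delta_{-k}(z)|\le1\text{ for all }k\}.$$
For $A\in\mathfrak g_{\mathbb C}$ put $|A|_x=|g_x^{-1}Ag_x|$. Explicitly,
$$|A|_x^2=\sum_kR(x)^{-2k}\,\|(s_x^{-1}As_x)_{-k}\|_{\bar x}^2 .$$
For a fixed $g\in G_{\mathbb R}\cdot r^Y$, equation (1) gives
$$R(gx)\asymp R(x),\qquad|gAg^{-1}|_{gx}\asymp|A|_x.\tag{3}$$

We measure closeness of two points of $D$ by
$$\rho(x,x')=d(\bar x,\bar x')+\sum_kR(x)^{-k}\|\delta_{-k}(x')-\delta_{-k}(x)\|_{\bar x}.$$
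By the definition of $R$, the ratio $R(x')/R(x)$ tends to $1$ uniformly as $\rho(x,x')\to0$.

**Lemma 1.** *There is $\varepsilon_0>0$ such that, if $|A|_x\le\varepsilon_0$, then $x'=e^Ax$ lies in $D$ and*
$$\rho(x,x')\le C|A|_x,\qquad R(x')\asymp R(x),\qquad|\cdot|_{x'}\asymp|\cdot|_x .$$
*The constants depend only on $D$.*

*Proof.* Put $z=g_x^{-1}x\in K$ and $z'=g_x^{-1}x'=\exp(g_x^{-1}Ag_x)z$. For small $\varepsilon_0$, the point $z'$ lies in a compact neighbourhood of $K$ in $D$. So $(\bar z',s_{z'},\delta(z'))$ is within $C|A|_x$ of $(\mathbf r,1,\delta(z))$. By (1) this gives the first assertion, and the second follows.

Let $a'\mathbf r=\bar x'$. Then
$$g_x^{-1}g_{x'}=s_{z'}\,a^{-1}a'\,(R(x)/R(x'))^Y$$
stays in a compact subset of $\mathrm{GL}(V)$. This gives the third assertion. ∎

**Lemma 2.** *For $z\in K$ and real $A\in W_{-1}\operatorname{End}V$, we have*
$$|A|\le C\operatorname{dist}(A,F^0_z\operatorname{End}V_{\mathbb C}).$$
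*Under* (H), *the same holds with $F_z^{-1}$ in place of $F^0_z$.*

*Proof.* Suppose $A\ne0$ lies in $F^{j}_z$. Its leading term in $\mathrm{gr}^W\operatorname{End}V$ is real, so its Hodge types $(p,q)$ satisfy $p,q\ge j$ and $p+q<0$. This is impossible for $j=0$. For $j=-1$ it is excluded by (H) and Hodge symmetry. So the distance is a norm in $A$. It depends continuously on $z$, and $K$ is compact. ∎

**Lemma 3.** *If $N$ is deep and $-N\le T\le N$, then*
$$\|\bar T\|_{\bar x(N)}\le C,\qquad d\bigl(\bar x(N),\bar x(N+uT)\bigr)\le C|u|\quad(|u|\le\tfrac12).$$
*The same holds with $\hat F$ in place of $F$.*

*Proof.* The map $w\mapsto e^{w\bar T}\bar x(N)$ is a horizontal holomorphic map from the disc $|w|<\frac12$ to $\bar D$. The Schwarz lemma for such maps [Sch, §3] bounds the Hodge component $\bar T^{-1,1}$.

Now $\bar T$ is the sum of the self-adjoint operator $\bar T^{-1,1}+\bar T^{1,-1}$ and the skew-adjoint operator $\bar T^{0,0}$. These have equal norms, because $\operatorname{tr}\bar T^2=0$. This proves the first bound. The second follows by applying the first to $(N+uT,\,T/2)$ and integrating in $u$. ∎

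## 4. The main estimate

For $A\in\mathfrak g_{\mathbb C}$, define the finite sum
$$\nu_N(A)=\sum_{m\ge0}|(\operatorname{ad}N)^mA| .$$

**Proposition 4.** *For deep $N$ and all $A\in\mathfrak g_{\mathbb C}$,*
$$R(x(N))^2\asymp1+\mu(N),\qquad|A|_{x(N)}\le C\,\nu_N(A).$$

*Proof.* In Steps 1–3 we treat $\hat F$, and we write $x=\hat x(N)$, $s=s_x$, $R=R(x)$.

**Step 1: $|N|_x\le C$ and $R^2\asymp1+\mu(N)$.**

Since $Y_M$ preserves $\hat F$, the operator $\operatorname{Ad}(e^{iN})Y_M=Y_M+2iN$ preserves the filtration $x$. Conjugate this operator by $g_x^{-1}$.

By (Q2), $g_x^{-1}Y_Mg_x=Y+a^{-1}Ha$. This is bounded, because $H$ is self-adjoint with bounded eigenvalues. The weight zero part $a^{-1}\bar Na$ of $g_x^{-1}Ng_x$ is bounded by Lemma 3. So the remaining part of $g_x^{-1}Ng_x$ is a real element of $W_{-1}\operatorname{End}V$ at bounded distance from $F^0_z$, where $z=g_x^{-1}x\in K$. By Lemma 2 it is bounded.

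Thus $|N|_x\le C$, that is,
$$\|N_{-k}\|_{\bar x}\le CR^k .\tag{4}$$
By (2), $\mu(N)\le CR^2$.

Conversely, put $r^2=1+\mu(N)$ and $g=g_{x,r}$. Then $g^{-1}Ng$ is bounded, by (2) and Lemma 3. Since $s$ is compatible with $\hat F$,
$$g^{-1}x=\exp(ig^{-1}Ng)\exp(-ia^{-1}\bar Na)\,\mathbf r .$$
The product of the two exponentials is a bounded element of $G_{\mathbb C,u}$. Hence $\delta(g^{-1}x)=r\circ\operatorname{Ad}(a^{-1})\delta(x)$ is bounded, and $R\le Cr$.

**Step 2: for deep $N$ and all $U\in\operatorname{End}(\mathrm{gr}^W_{\mathbb C})$,**
$$\|U\|_{\bar x}\le C\bigl(|U|+\|[\bar N,U]\|_{\bar x}\bigr).\tag{5}$$

If not, there is a sequence of pairs $(N,U)$ with
$$N\to\infty,\qquad\|U\|_{\bar x}=1,\qquad|U|\to0,\qquad\|[\bar N,U]\|_{\bar x}\to0 .$$
Write $N$ as a combination of fixed generators of $\sigma$, with all coefficients tending to infinity. Pass to a subsequence along which all ratios of coefficients converge, and group the generators by order of magnitude. This gives
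$$N=N'+N'',\qquad N'=\sum_{j=1}^ny_jT_j,\qquad-\varepsilon N'\le N''\le\varepsilon N' .$$
Here the $T_j\in\sigma$ are fixed, $\sum T_j\in\sigma^\circ$, all $y_j/y_{j+1}\to\infty$, and $\varepsilon\to0$.

Apply (Q3) to the graded pieces of $(T_1,\dots,T_n,\hat F)$, and let $a$ be as there. Put
$$H_{(j)}=H_1+\dots+H_j,\qquad\hat T_{(j)}=\hat T_1+\dots+\hat T_j .$$
Lemma 3 at $N'$ gives $\operatorname{Ad}(a)\bar N''\to0$. Hence $a\bar x$ converges in $\bar D$, and $\operatorname{Ad}(a)\bar N\to\hat T_{(n)}$. Along a further subsequence, $\operatorname{Ad}(a)U$ converges to some $U_\infty\neq0$ that commutes with $\hat T_{(n)}$.

We have $a=\prod_j(y_j/y_{j+1})^{H_{(j)}/2}$ and $|U|\to0$. Therefore $U_\infty$ has zero component in every joint eigenspace of the $\operatorname{ad}H_{(j)}$ whose eigenvalues are all $\le0$. We now produce a nonzero component of this kind.

Let $U_n$ be any nonzero $H_{(n)}$-eigencomponent of $U_\infty$. It is killed by $\hat T_{(n)}$. Given $U_j\ne0$ killed by $\hat T_{(j)}$, let $U_{j-1}$ be its nonzero component of lowest $H_{(j-1)}$-eigenvalue. The operator $\hat T_j$ preserves that eigenvalue, while $\hat T_{(j-1)}$ lowers it. So $\hat T_{(j-1)}$ kills $U_{j-1}$.

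Each $U_j$ is thus a lowest weight vector for the pair $(\hat T_{(j)},H_{(j)})$, and its $H_{(j)}$-eigenvalue is $\le0$. Hence $U_1$ is a nonzero joint eigencomponent of $U_\infty$ with all eigenvalues $\le0$. This contradiction proves (5).

**Step 3: $|A|_x\le C\nu_N(A)$.**

Let $A_{-k}$ and $A'_{-k}$ be the weight components of $s^{-1}As$ and $s^{-1}[N,A]s$. Since $s$ is bounded and unipotent, $|A_{-k}|\le C|A|$. Also
$$[\bar N,A_{-k}]=A'_{-k}-\sum_{j=1}^{k}[N_{-j},A_{j-k}].$$
From (4), (5) and $R\ge1$ we obtain
$$R^{-k}\|A_{-k}\|_{\bar x}\le C\Bigl(|A|+|[N,A]|_x+\sum_{l<k}R^{-l}\|A_{-l}\|_{\bar x}\Bigr).$$
Induction on $k$ gives $|A|_x\le C(|A|+|[N,A]|_x)$. Now iterate, using that $\operatorname{ad}N$ is nilpotent.

**Step 4: passage from $\hat F$ to $F$.**

For $c>0$ put $g=c^{Y_M/2}\in G_{\mathbb R}\cdot c^{Y/2}$ and $\epsilon=\operatorname{Ad}(g)\delta_M$. Then
$$g\,x(N)=e^{i\epsilon}\,\hat x(N/c).$$
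The element $\epsilon$ commutes with $\sigma$, and it tends to $0$ as $c\to\infty$. Step 3 gives $|\epsilon|_{\hat x(N/c)}\le C|\epsilon|$ whenever $N/c$ is deep, with $C$ independent of $c$.

Fix $c$ so that $C|\epsilon|\le\varepsilon_0$. By (3) and Lemma 1,
$$R(x(N))^2\asymp R(\hat x(N/c))^2\asymp1+\mu(N),$$
and
$$|A|_{x(N)}\asymp|gAg^{-1}|_{\hat x(N/c)}\le C\nu_{N/c}(gAg^{-1})\asymp\nu_N(A).\qquad∎$$

Next we show that the strong topology controls $\nu_N$.

**Proposition 5.** *If $x_\lambda=e^{iN_\lambda}F_\lambda$ is in standard form, then $\rho(x(N_\lambda),x_\lambda)\to0$.*

*Proof.* Let $\mathfrak q=\bigoplus_{j<0}\mathfrak g^{j,l}$, for the Deligne bigrading of $(M,F)$. Every $F'$ near $F$ is uniquely $e^XF$ with $X\in\mathfrak q$ small, and $X$ is holomorphic in $F'$.

Suppose $T\in\sigma$ satisfies Griffiths transversality for $F'$. Then $\operatorname{Ad}(e^{-X})T-T$ lies both in $F^{-1}\mathfrak g_{\mathbb C}$ and in $\bigoplus_{j\le-2}\mathfrak g^{j,l}$, so it vanishes. Since $X$ is nilpotent, $[T,X]=0$.

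Fix a nonzero $T\in\sigma$ and put $b(q)=\max\{|q^{\ell_i}|:\ell_i(T)>0\}$. For $m\ge0$ consider
$$\varphi(q,F')=|[T,X]|\cdot|\log b(q)|^m$$
near $(0,F)$ in $E_\sigma$, with $\varphi=0$ where $b=0$.

Pull back to an analytic space mapping into $E_\sigma$. By (Q4), the holomorphic function $[T,X]$ vanishes where $b=0$. By the analytic Nullstellensatz, locally $|[T,X]|^n\le Cb$ for some $n$. So the pullback of $\varphi$ is continuous. Hence $\varphi$ is continuous in the strong topology.

Write $F_\lambda=e^{X_\lambda}F$ and $N_\lambda=\sum_Tc_{\lambda,T}T$, where $T$ runs over fixed generators of $\sigma$ and $c_{\lambda,T}\ge0$. Then $c_{\lambda,T}\le C|\log b(q(N_\lambda))|$. Therefore
$$c_{\lambda,T}^m\,|[T,X_\lambda]|\to0\qquad\text{for all }m\text{ and }T.\tag{6}$$
Expand $(\operatorname{ad}N_\lambda)^mX_\lambda$. The generators commute, so in each term we may let the one with the largest coefficient act first. Then (6) and $X_\lambda\to0$ give $\nu_{N_\lambda}(X_\lambda)\to0$.

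Finally, $x_\lambda=e^{A_\lambda}x(N_\lambda)$ with $A_\lambda=e^{i\operatorname{ad}N_\lambda}X_\lambda$, and $\nu_{N_\lambda}(A_\lambda)\le C\nu_{N_\lambda}(X_\lambda)$. Apply Proposition 4 and Lemma 1. ∎

## 5. Coordinates on $D^\star_{\mathrm{val}}$ and proof of Theorem C

We recall the charts of [IV, 2.2.8–2.2.14, 2.3.8–2.3.10, 2.4.6–2.4.7]. The space $\mathfrak E$ is covered by open sets $\mathfrak E(\Phi)$. Each comes with a homomorphism $\alpha=\alpha^\star\colon\mathbb G_m^\Phi\to\bar G$ and a continuous map $\beta\colon\mathfrak E(\Phi)\to\mathbb R^\Phi_{\ge0}$. On $\bar D$ the map $\beta$ is positive and satisfies $\beta(\alpha(c)\bar x)=c\beta(\bar x)$. The map $\kappa(\bar x)=\alpha(\beta(\bar x))^{-1}\bar x$ extends continuously to $\mathfrak E(\Phi)\to\bar D$.

Let $\mathcal L=W_{-2}\operatorname{End}(\mathrm{gr}^W)$, and let $\overline{\mathcal L}$ be its weighted compactification. The part of $D^\star_{\mathrm{SL}(2)}$ over $\mathfrak E(\Phi)$ embeds in $B\times\overline{\mathcal L}$, with last coordinate
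$$\delta^\star=\operatorname{Ad}(\alpha(\beta))^{-1}\delta .$$
Near infinity in $\overline{\mathcal L}$, write $\delta^\star=\beta_0\circ\delta^{(1)}$ with $\delta^{(1)}$ on a fixed sphere. The log structure is generated by the $\beta_j$ for $j\in\Phi$, together with $\beta_0$ near infinity.

We replace $\beta$ by a semialgebraic map. The equivariance of $\beta$ shows that $\alpha$ is injective on $\mathbb R^\Phi_{>0}$. So we can choose eigenvectors $v_i\in\mathrm{gr}^W$ of $\alpha$ whose characters $\chi_i$ form a rational basis of the character group. Define $t\colon\bar D\to\mathbb R^\Phi_{>0}$ by
$$\chi_i(t(\bar x))=\|v_i\|_{\bar x}^{-1}.$$
Then $t(\alpha(c)\bar x)=c\,t(\bar x)$. So $t/\beta=t(\kappa)$ extends to a continuous positive map on $\mathfrak E(\Phi)$. Put
$$\Theta(x)=R(x)\circ\operatorname{Ad}\bigl(\alpha(t(\bar x))\bigr)^{-1}\delta(x).$$

Let $\mathcal F_\Phi$ be the set of functions $f_0/(1+|f_0|)$ on $D$, where $f_0$ is a real coordinate of $\Theta$ or a Laurent monomial in $R$ and the $t_j$. These functions are bounded and continuous. They are semialgebraic, because $\delta$ is characterized by semialgebraic conditions [IV, 1.2.3].

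**Lemma 6.**

1. *The functions of $\mathcal F_\Phi$ extend continuously to the part of $D^\star_{\mathrm{val}}$ over $\mathfrak E(\Phi)$. They separate the points of each fibre of $\pi$.*
2. *Suppose $\bar x_\lambda$ converges in $\mathfrak E(\Phi)$. If $d(\bar x_\lambda,\bar x'_\lambda)\to0$, then $t(\bar x'_\lambda)/t(\bar x_\lambda)\to1$. If $\rho(x_\lambda,x'_\lambda)\to0$, then $f(x'_\lambda)-f(x_\lambda)\to0$ for all $f\in\mathcal F_\Phi$.*

*Proof.* (1) We have $R=\max(1,\max_k\|\delta^\star_{-k}\|_\kappa^{1/k})$. Where $\delta^\star$ is finite, $R$ is continuous and positive. Near infinity, $R\beta_0$ is continuous and positive, and $R\circ\delta^\star=(R\beta_0)\circ\delta^{(1)}$.

Hence $\Theta$ and $R\in[1,\infty]$ extend continuously to this part of $D^\star_{\mathrm{SL}(2)}$. Over a given point of $B$, they determine $\delta^\star$. Locally, the monomials in $R$ and the $t_j$ agree with the monomials in the generators of the log structure, up to continuous positive factors. So they extend to the valuative space and separate its fibres over $D^\star_{\mathrm{SL}(2)}$.

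(2) Put $a_\lambda=\alpha(t(\bar x_\lambda))$. Then $a_\lambda^{-1}\bar x_\lambda$ converges in $\bar D$, and $a_\lambda^{-1}\bar x'_\lambda$ has the same limit. Applying $t$ gives the first claim.

If $\rho\to0$, then also $R(x'_\lambda)/R(x_\lambda)\to1$ and
$$R(x_\lambda)\circ\operatorname{Ad}(a_\lambda^{-1})\bigl(\delta(x'_\lambda)-\delta(x_\lambda)\bigr)\to0 .$$
Since $\Theta(x_\lambda)$ is eventually bounded, the second claim follows. ∎

**Proof of Theorem C.** Part (1) follows from Propositions 4 and 5.

For (2), take any subnet. By (Q5), along a further subnet, $x_\lambda$ and $x(N_\lambda)$ converge to the same point of $D^\sharp_{\Sigma,[\mathrm{val}]}$. Their images in $B$ then have the same limit. Since $\pi$ is proper, both nets converge in $D^\star_{\mathrm{val}}$ along a further subnet. The two limits agree, by Proposition 5 and Lemma 6.

So every subnet has a further subnet along which the two nets have a common limit in $D^\star_{\mathrm{val}}$, and hence also in $D_{\mathrm{BS},\mathrm{val}}$. As these spaces are Hausdorff, (2) follows.

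Now consider a variation. Add pure direct summands to make the $N_j$ linearly independent. This changes neither $\mathrm{ht}$ nor $\mu$. The period map is $e^{\sum z_jN_j}e^{X(q)}F$, with $X$ holomorphic, $\mathfrak q$-valued and zero at the origin.

On $q_j=0$, the operator $N_j$ satisfies Griffiths transversality for $e^{X(q)}F$. So $[N_j,X(q)]=O(|q_j|)$, and (6) holds. The rest of the proof of Proposition 5 applies. Finally, $\mathrm{ht}$ is invariant under $e^{\sum(\operatorname{Re}z_j)N_j}\in G_{\mathbb R}$. ∎

## 6. Proof of Theorem A

The Harnack condition bounds only the size of $\delta$. Because $\delta$ is a rational function, the condition also bounds its variation.

**Lemma 7.** *Let $\sigma$ be a Harnack cone. There is $u_0>0$ such that, for deep $N$, $-N\le T\le N$ and $|u|\le u_0$,*
$$\rho\bigl(x(N),x(N+uT)\bigr)\le C|u| .$$

*Proof.* We first show that on a neighbourhood $\Omega$ of $1$ in $G_{\mathbb C}$,
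$$\delta(\gamma\mathbf r)=P(\gamma)/Q(\gamma),\qquad\tfrac12\le Q\le2,\tag{7}$$
where $P$ and $Q$ are polynomials in the real and imaginary parts of the entries of $\gamma$.

Deligne's spaces $I^{p,q}$ are built from the Hodge filtration, its conjugate and $W$, by sums and intersections whose dimensions are constant on $D$. By Cramer's rule, the splitting $s_1\in G_{\mathbb C,u}$ of $W$ that they define is a rational function of $\gamma$ and its conjugate, regular at $1$. We have $s_1=s'e^{i\delta}$ with $s'$ real. So $e^{2i\delta}=(s_1^{\rm conj})^{-1}s_1$. Inversion and logarithm are polynomial on unipotent elements, and (7) follows.

Put $x=x(N)$ and $g=g_{x,r}$. As $r\to\infty$,
$$g^{-1}Tg\to a^{-1}\bar Ta,\qquad g^{-1}x=\gamma\mathbf r\quad\text{with}\quad\gamma=\operatorname{Ad}(r^Ya^{-1})(e^{-\zeta}e^{i\delta})\to1 .$$
By Lemma 3, $a^{-1}\bar Ta$ is bounded independently of $N$ and $T$. So there is $u_0\in(0,\frac13]$, independent of $N$ and $T$, such that
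$$\exp(iug^{-1}Tg)\gamma\in\Omega\qquad(|u|\le u_0)$$
once $r$ is large enough. The required $r$ may depend on $N$ and $T$.

The entries of $\exp(iug^{-1}Tg)\gamma$ are polynomials in $u$ of degree less than $\dim V$. Consider
$$\psi_k(u)=R(x)^{-k}\operatorname{Ad}(a^{-1})\,\delta_{-k}\bigl(x(N+uT)\bigr).$$
By (1), it is a constant multiple of $\delta_{-k}(\exp(iug^{-1}Tg)\gamma\mathbf r)$. By (7), $\psi_k=P_1/Q_1$, where $P_1$ and $Q_1$ are polynomials in $u$ of uniformly bounded degree and $\frac12\le Q_1\le2$ on $[-u_0,u_0]$.

We have $\frac23N\le N+uT\le\frac43N$. The Harnack condition and Proposition 4 therefore give $R(x(N+uT))\le CR(x)$. By Lemma 3, the Hodge norms at the two points are comparable. So $\psi_k$, and hence $P_1$, is uniformly bounded on $[-u_0,u_0]$.

Polynomials of bounded degree that are bounded on a fixed interval have bounded derivatives there. Thus $|\psi_k(u)-\psi_k(0)|\le C|u|$. Together with Lemma 3, this proves the lemma. ∎

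**Lemma 8.** *Let $\xi\in D^\sharp_{\Sigma,[\mathrm{val}]}$ lie over $p$. Let $f$ be a bounded continuous semialgebraic function of deep $N$. Suppose that $f(N'_\lambda)-f(N_\lambda)\to0$ whenever $N_\lambda\to\xi$ and all $\ell_i(N'_\lambda)/\ell_i(N_\lambda)\to1$. Then $f(N)$ has a limit as $N\to\xi$.*

*Proof.* Order the $\ell_i$ so that each $\ell_i/\ell_{i+1}$ has a finite limit at $\xi$. Let $z_1,\dots,z_n$ be those $\ell_i$ that are not in the span of their predecessors. They are linear coordinates on $\sigma_{\mathbb R}$.

Let $z_{j(i)}$ be the last of the $z_j$ occurring among $\ell_1,\dots,\ell_i$. Then $\ell_i=\sum_{j\le j(i)}c_{ij}z_j$. So $\ell_i/z_{j(i)}$ has a finite limit at $\xi$, determined by the limits of the $z_j/z_{j(i)}$. By the ordering, this limit is nonzero. There are two consequences.

First, $N\to\xi$ if and only if the $z_j(N)$ are eventually positive and every Laurent monomial in them tends to its value at $\xi$. So the filter $N\to\xi$ has a basis of sets that are convex in the coordinates $\log z_j$. These sets are connected.

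Second, let $c\in\mathbb R^n_{>0}$ act by multiplying the coordinates $z_j$. Then near $\xi$,
$$|\ell_i(cN)/\ell_i(N)-1|\le C|c-1| .\tag{8}$$

Choose a nonzero polynomial $P(z,\theta)=\sum_mz^mP_m(\theta)$ vanishing on the graph of $f$. Choose $m_0$ in its support so that $\xi_m:=\lim_\xi z^{m-m_0}$ is finite for every $m$ in the support. As $N\to\xi$,
$$z^{-m_0}P(cz,\theta)\to P_\xi(c,\theta):=\sum_m\xi_mc^mP_m(\theta).$$
The polynomial $P_\xi$ is nonzero, because $\xi_{m_0}=1$. So $P_\xi(c,\cdot)\ne0$ for a dense set of $c$.

Take such a $c$ near $1$. The cluster values of $f(cN)$ as $N\to\xi$ are roots of $P_\xi(c,\cdot)$, so they are finite in number. They also form an interval, since the filter has a basis of connected sets. Hence $f(cN)$ converges.

Let $\varepsilon>0$. By (8) and the hypothesis, we can choose this $c$ so close to $1$ that $|f(cN)-f(N)|<\varepsilon$ near $\xi$. Then $\limsup_\xi f-\liminf_\xi f\le2\varepsilon$. ∎

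### Existence over Harnack cones

Let $X\subset D^\sharp_{\Sigma,[\mathrm{val}]}$ be the part lying over Harnack cones. It contains $D$. Let $\Gamma$ be the closure of the diagonal copy of $D$ in $X\times_BD^\star_{\mathrm{val}}$. The projection $\Gamma\to X$ is proper by (Q6). It is surjective because $D$ is dense. If it is injective, then it is a homeomorphism, and $\Gamma$ is the graph of the required extension.

Let $(\xi,y)\in\Gamma$, with $\xi$ over $p=(\sigma,Z)$. We may assume $\sigma\ne0$. The point $\xi$ determines $\pi(y)$. Choose a chart $\Phi$ around $\pi(y)$ and a point $F\in Z$, both depending only on $\xi$.

Let $f\in\mathcal F_\Phi$. By Lemmas 7 and 6(2), the function $N\mapsto f(x(N))$ satisfies the hypothesis of Lemma 8. Take a net $x_\lambda$ in standard form converging to $(\xi,y)$. By Proposition 5 and Lemmas 6 and 8,
$$f(y)=\lim f(x_\lambda)=\lim f(x(N_\lambda))=\lim_{N\to\xi}f(x(N)).$$
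The right side depends only on $\xi$. By Lemma 6(1), $y$ is unique.

Composing with $\eta^\star$ gives the map to $D_{\mathrm{BS},\mathrm{val}}$. This proves (3)⇒(1)⇒(2) and the last assertion of Theorem A.

### Non-existence over other cones

Suppose $\sigma$ is not a Harnack cone.

Some $T\in\sigma$ has $\bar T\ne0$. Otherwise $M=W$, every $N\in\sigma$ equals $N_{-2}$, and $\mu$ is the restriction of a norm on $\sigma_{\mathbb R}$. Then $\mu\asymp\sum\ell_i$ on the sharp cone $\sigma$, and $\sigma$ would be Harnack.

For every $\tau\ge1$ there are $N_\tau,N'_\tau\in\sigma^\circ$ with
$$N_\tau\le N'_\tau\le(1+\tau^{-1})N_\tau,\qquad\mu(N'_\tau)>\tau\mu(N_\tau).$$
Multiplying both by a large scalar, we may also arrange that
$$\ell_i(N_\tau)\ge\tau\ \text{ for all }i,\qquad\mu(N'_\tau)\ge\tau\bigl(1+\mu(N_\tau)\bigr).$$
By semialgebraic choice, we can take $N_\tau$ and $N'_\tau$ to be semialgebraic in $\tau$.

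A positive semialgebraic function of $\tau$ is asymptotic to a constant times a rational power of $\tau$. So by (Q5), the curves $x_\tau=x(N_\tau)$ and $x'_\tau=x(N'_\tau)$ converge to the same point of $D^\sharp_{\Sigma,[\mathrm{val}]}$. Choose a chart $\Phi$ around its image in $\mathfrak E$.

By Lemma 3, $\|\bar T\|_{\bar x_\tau}=O(\tau^{-1})$. So $\bar x_\tau$ does not converge in $\bar D$. But $\alpha(t(\bar x_\tau))^{-1}\bar x_\tau$ converges in $\bar D$, and $t(\bar x_\tau)$ converges in $\mathbb R^\Phi_{\ge0}$. Hence some $t_j(\bar x_\tau)$ tends to $0$. By Lemmas 3 and 6(2),
$$t_j(\bar x'_\tau)\asymp t_j(\bar x_\tau)\asymp\tau^{-\gamma}\qquad\text{for some }\gamma>0 .$$
By Proposition 4, $R(x_\tau)\asymp\tau^b$ and $R(x'_\tau)\asymp\tau^{b'}$ with $b'>b\ge0$.

Choose positive integers $m,n$ with $mb<n\gamma<mb'$. The monomial $R^mt_j^n$ tends to $0$ along $x_\tau$ and to $\infty$ along $x'_\tau$. Both curves have cluster points in $D^\star_{\mathrm{val}}$, because $\pi$ is proper. By Lemma 6(1), these cluster points are different. Their images in $D_{\mathrm{BS},\mathrm{val}}$ are also different, because $\eta^\star$ is injective. So (2) fails, and Theorem A is proved. ∎

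## 7. Proof of Theorem B

### Sufficiency

If the weights lie in $\{w-1,w\}$, then $\mu=0$. If distinct weights differ by at least $3$, then (H) holds. So assume (H).

Let $N$ be deep, $-N\le T\le N$, and $x=x(N)$. The real operator $g_x^{-1}Tg_x$ lies in $F^{-1}_z$, where $z=g_x^{-1}x\in K$. Its weight zero part is bounded by Lemma 3. Its remaining part is then bounded by Lemma 2. So $|T|_x\le C$.

By Lemma 1 and Proposition 4, there is $u_0>0$ such that
$$1+\mu(N+u_0T)\le C\bigl(1+\mu(N)\bigr).$$
For arbitrary $N\in\sigma^\circ$, apply this to $(cN,cT)$, divide by $c$, and let $c\to\infty$. We get $\mu(N')\le C\mu(N)$ whenever $N\le N'\le(1+u_0)N$. So $\sigma$ is a Harnack cone.

### Three cones that are not Harnack

Let $S_k$ be the standard $k$-dimensional polarized $\mathrm{SL}(2)$-orbit of weight $1-k$. It has a basis $b_0,\dots,b_{k-1}$, with $b_j$ of limit type $(-j,-j)$. Its monodromy logarithm is given by $Lb_j=b_{j+1}$, where $b_k=0$.

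In each example, $F$ is defined by the stated limit types. The operators commute and have type $(-1,-1)$. Positivity holds because the graded pieces are sums and tensor products of standard orbits. For admissibility, it suffices by [Kas] that each generator of the cone has a relative monodromy filtration. Unless stated otherwise, that filtration is the one defined by the limit types.

**Example 1: weights $0,-2$.** Let $V=\mathbb Re\oplus\mathbb Rf\oplus S_3$. Here $e$ has weight $0$ and type $(0,0)$, and $f$ has weight $-2$ and type $(-1,-1)$. Let $J$ send $e$ to $f$ and kill the other basis vectors. Put $N_1=L+J$ and $N_2=L-J$. Then
$$\mu(y_1N_1+y_2N_2)=|y_1-y_2| .$$
This vanishes on an interior ray but not nearby, so the cone is not Harnack.

**Example 2: weights $0,-1,-2$.** Let $V$ have basis $e,u,v,f$, of weights $0,-1,-1,-2$. Give $e,u$ limit type $(0,0)$, and $v,f$ limit type $(-1,-1)$. Let $N_1$ and $N_2$ kill $v$ and $f$, and put
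$$N_1u=v+f,\qquad N_1e=v,\qquad N_2u=v,\qquad N_2e=f .$$
For $N=y_1N_1+y_2N_2$, Deligne's splitting has the summands
$$\Bigl\langle e-\frac{y_1}{y_1+y_2}u\Bigr\rangle,\qquad\langle u,Nu\rangle,\qquad\langle f\rangle .$$
Hence
$$\mu(N)=\Bigl|\,y_2-\frac{y_1^2}{y_1+y_2}\Bigr| .$$
This vanishes exactly on the irrational ray $y_1/y_2=(1+\sqrt5)/2$. Every rational subdivision has a two-dimensional cone containing this ray in its interior, and that cone is not Harnack. This proves the last assertion of Theorem B.

**Example 3: weights $0,-k,-k-1$, with $k\ge3$.** Let $U$ have basis $u,v,f$, with weights and limit types as in Example 2. Put
$$V=\mathbb Re\oplus(U\otimes S_k),$$
with $e$ of weight $0$ and type $(0,0)$.

Let $N_1$ and $N_2$ kill $e$ and act through $U$. They kill $v$ and $f$, and $N_1u=v+f$, $N_2u=v-f$. Let $N_3$ act as $1\otimes L$ on $U\otimes S_k$, and put $N_3e=v\otimes b_0$. Let $\sigma$ be generated by $N_1$, $N_2$ and $N_1+N_2+N_3$.

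The relative monodromy filtration of $N_1$, and of $N_2$, gives weights $0$, $-k+1$ and $-k-1$ to $e$, $u\otimes S_k$ and $\langle v,f\rangle\otimes S_k$ respectively.

For $N=\sum y_jN_j\in\sigma^\circ$, put
$$a=y_1+y_2,\qquad\phi=\frac{y_1-y_2}{a},\qquad v'=v+\phi f,\qquad e'=e-\frac{y_3}{ka}\,u\otimes b_0 .$$
The subspaces $\langle u,v'\rangle\otimes S_k$ and $f\otimes S_k$ are $N$-stable, and
$$Ne'=\frac{y_3}{k}\Bigl((k-1)\,v'\otimes b_0-\frac{y_3}{a}\,u\otimes b_1\Bigr)-y_3\phi\,f\otimes b_0 .$$
The first term is killed by $N^{k-1}$ and the second by $N^k$. So these two subspaces and $\mathbb Re'$ form Deligne's splitting.

On $\mathrm{gr}^W$ we have $\|u\|^2\asymp a$, $\|v'\|^2\asymp a^{-1}$ and $\|b_j\|^2\asymp y_3^{k-1-2j}$. By (2),
$$\mu(N)\asymp\bigl(y_3^{k+1}/a\bigr)^{1/k}+|\phi|^{2/(k+1)}\,y_3 .$$
Let $N$ and $N'$ have coordinates $(y,y,1)$ and $(\frac32y,y,1)$, with $y\ge2$. Then $N\le N'\le2N$. As $y\to\infty$, $\mu(N)\to0$, while $\mu(N')$ stays bounded away from $0$. So $\sigma$ is not Harnack.

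### Necessity

Suppose $\mathcal W$ satisfies neither condition of Theorem B. Then it contains two weights differing by $2$, or two consecutive weights together with a third. So it contains a translate of $\{0,-2\}$, of $\{0,-k,-k-1\}$, or of $\{0,k,k+1\}$, for some $k\ge3$.

Start from Example 1, Example 3, or the dual of Example 3. Tensor with a constant polarized pure Hodge structure to translate the weights. Then add constant pure summands to obtain exactly the set $\mathcal W$.

By uniqueness, Deligne's splitting commutes with these operations. So they change $\mu$ only by factors bounded above and below. The resulting cone is not Harnack, and the conditions of Theorem A fail for the fan of its faces. ∎
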